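\documentclass[11pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cc}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{Parent Hamiltonians of generic matrix product density operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
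Chen, Kato and Brand\~ao conjectured that a generic matrix product density operator is the Gibbs state of a quasi-local Hamiltonian, and proposed the exponential decay of the conditional mutual information as the test. We prove this decay for generic generating channels of every bond dimension, every physical dimension $d$ and every Kraus rank $r\neq d$. For $r>d$, the state is moreover exactly the Gibbs state of a translation invariant interaction that decays exponentially in mean square. For $r\geq 2d$, and for every strictly positive channel, this interaction is bounded and decays exponentially in each normalized Schatten norm of finite order. We obtain the interaction bounds by a martingale method in non-commuting variables. The case $r=d$ is left open.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $D,d\geq2$ and $r\geq1$. We consider a memory $M=\cc^D$, a site $B=\cc^d$, an environment $E=\cc^r$, and an isometry $V:M\to B\otimes M\otimes E$. Discarding the environment gives a channel from $M$ to $B\otimes M$,
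\begin{equation}
\N(X)=\tr_E VXV^*=\sum_{e=1}^r K_eXK_e^* .
\end{equation}
Feeding the memory back into $\N$ a total of $n$ times gives a channel $\N^n$ from $M$ to $B^{\otimes n}\otimes M$. Its outputs are locally purified \emph{matrix product density operators}. If the input $\sigma$ is \emph{stationary}, that is $\tr_B\N(\sigma)=\sigma$, the states
\begin{equation}\label{eq:rho}
\rho_{[1,n]}=\tr_M\N^n(\sigma)
\end{equation}
are the marginals of a translation invariant state of a spin chain, called a $C^*$-finitely correlated state \cite{FNW92}.

A generic pure matrix product state is the ground state of a local Hamiltonian \cite{FNW92}. Chen, Kato and Brand\~ao \cite{CKB20} conjectured the analogous statement for mixed states: a generic matrix product density operator should be the Gibbs state of a quasi-local Hamiltonian. Their criterion is the exponential decay in $|Y|$ of the conditional mutual information
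\[
I(X:Z|Y)=S(XY)+S(YZ)-S(Y)-S(XYZ)
\]
of three consecutive intervals $X,Y,Z$. By a theorem of Kato and Brand\~ao \cite{KB19}, this decay makes the state close to a Gibbs state with interactions of logarithmic range.

The decay is known in several cases. It is proved in \cite{CKB20} for bistochastic channels with trivial correctable algebra, for some very noisy channels, and for channels with a forgetful component. The last class contains the strictly positive channels. Hirche, George, Nuradha and Wilde \cite{HGNW26} recently gave computable rates which apply to channels with a Choi operator of full rank. Svetlichnyy and Kennedy \cite{SK22} treated purely generated states. Among generic channels of prescribed Kraus rank, these results cover $r=1$ and $r\geq dD^2$. Exponential decay should not be taken for granted: Newsom and Levin \cite{NL26} and Negari, Zou and Hsieh \cite{NZH26} have shown that weak local noise on a product state can produce algebraic decay. The Hamiltonians obtained from \cite{KB19} are also only approximate, and their range grows with the length of the chain. To our knowledge, no exponential decay of the exact Hamiltonian $-\log\rho_{[1,n]}$ was known for general strictly positive channels.

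When the sites are measured, the problem becomes one about products of random matrices, which are usually not invertible. Aragon\'es-Soria, \AA berg, Park and Kastoryano \cite{AAPK21} treated measured matrix product states in this way, using \cite{BFPP19}. Hautec\oe ur \cite{Hau25}, extending work of Guivarc'h and Le Page \cite{GLP16}, proved that the pressure of irreducible and contracting products of non-invertible matrices is analytic. His proof has three ingredients. The reference measure is changed. Under the new measure, the densities of the laws started from different points form bounded martingales, whose increments are square summable. Finally, the distance of the products to rank one is controlled by a submultiplicative quantity, which gives a geometric rate.

In this paper we prove the conjectured decay for generic channels of every Kraus rank $r\neq d$. This part is a dimension count: for $r>d$ a power of a generic channel has a forgetful component, although it may never be strictly positive, and the case $r<d$ follows by exchanging $B$ and $E$. We then go beyond approximation and prove that the exact Hamiltonian is quasi-local. This argument resembles the scheme of \cite{Hau25}, though it uses none of its theorems. The densities correspond to resolvents of a relative modular operator, and rank one corresponds to rank one over the algebra of the intermediate sites. The main step is a change of reference from the state $\rho$ to the trace. For each $n$ we build a martingale for the trace and prove
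\begin{equation}\label{eq:intro}
\sum_{i>j}a_i\leq C\sum_{i\leq j}\lambda^{j-i}a_i ,
\end{equation}
where $a_i$ is the energy of its $i$-th increment and $\lambda<1$. This inequality forces geometric decay.

Two questions are not settled here. We prove nothing for generic channels with $r=d$. Also, our interactions are bounded in operator norm under strict positivity, but we prove their decay only in weaker norms.

Section \ref{sec:results} states the results and Section \ref{sec:sketch} outlines the proofs. Section \ref{sec:generic} treats generic channels and the conditional mutual information. Section \ref{sec:mart} introduces the martingale. Section \ref{sec:rank} proves the rank-one approximation, and Section \ref{sec:trace} proves \eqref{eq:intro} and the decay of the interaction. Section \ref{sec:examples} gives examples that delimit the results.

\section{Main Results}\label{sec:results}

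\subsection{Assumptions}
The Kraus operators of $\N^n$ are the products $K_w=K_{e_n}\cdots K_{e_1}$ for $w\in\{1,\dots,r\}^n$, where each factor acts on the memory. As in \cite{SPWC10}, we consider their span
\[
\K_n\subset\Hom(M,B^{\otimes n}\otimes M).
\]
The ambient space has dimension $D^2d^n$. We use three assumptions.

\medskip
\noindent{\bf (Dim)} There is $\ell\geq1$ such that $\dim\K_\ell>(D^2-1)d^\ell$.

\medskip
\noindent{\bf (Inv)} The operator $\N(\one)=\sum_eK_eK_e^*$ is invertible.

\medskip
\noindent{\bf (Pos)} There is $\ell\geq1$ such that $\dim\K_\ell=D^2d^\ell$.
\medskip

Assumption {\bf (Pos)} says that a power of $\N$ is strictly positive, in the sense that its Choi operator is invertible. It implies {\bf (Dim)}.

For fixed $(D,d,r)$ the isometries $V$ form a connected real-analytic manifold. We call a property \emph{generic} if it holds outside the zero set of a nonzero real-analytic function. Such a zero set is closed, nowhere dense and of Haar measure zero.

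\subsection{The conditional mutual information}
We set
\[
\I(n)=\sup I(R:M|B_1\cdots B_n),
\]
where the supremum is over all finite-dimensional systems $R$ and all states $(\mathrm{id}_R\otimes\N^n)(\omega)$, with $\omega$ a state on $R\otimes M$. Let $X,Y,Z$ be consecutive intervals of a chain generated by $\N$ from any input. We may take $R=X$, and $Z$ is produced by a channel from the memory that follows $Y$. Data processing therefore gives
\begin{equation}\label{eq:tri}
I(X:Z|Y)\leq\I(|Y|).
\end{equation}

\begin{theorem}\label{th:cmi}
Let $r\neq d$. For generic $V$ there are $C>0$ and $\lambda<1$ such that $\I(n)\leq C\lambda^n$ for all $n$.
\end{theorem}

Theorem 1 of \cite{KB19} concerns a state of $m$ blocks in which each block shields its left from its right up to a conditional mutual information $\delta$. It gives a Gibbs state, with interactions between neighboring blocks only, at relative entropy at most $m\delta$. We obtain the conjecture in the sense of \cite{CKB20}.

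\begin{corollary}
Let $r\neq d$ and let $V$ be generic. For every input, every $n\geq2$ and every $\varepsilon\in(0,1)$, the state of the first $n$ sites is within relative entropy $\varepsilon$ of the Gibbs state of a Hamiltonian of range $O(\log(n/\varepsilon))$.
\end{corollary}

\subsection{The exact parent Hamiltonian}
Let $\sigma$ be stationary, and define $\rho_I$ for every finite interval $I\subset\mathbb Z$ by \eqref{eq:rho} and translation, with $\rho_\emptyset=1$. If these operators are invertible, we set $h_{\{i\}}=-\log\rho_{\{i\}}$ and, for $i<j$,
\begin{equation}\label{eq:h}
h_{[i,j]}=-\log\rho_{[i,j]}+\log\rho_{[i+1,j]}+\log\rho_{[i,j-1]}-\log\rho_{[i+1,j-1]} .
\end{equation}
This interaction is translation invariant, and $h_I$ acts on the sites of $I$. By telescoping, for every interval $\Lambda$,
\begin{equation}\label{eq:gibbs}
\rho_\Lambda=\exp\Big(-\sum_{I\subset\Lambda}h_I\Big),
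\end{equation}
where the sum runs over the nonempty subintervals of $\Lambda$. We write $\tau$ for the normalized trace, $\|X\|_p=\tau(|X|^p)^{1/p}$, and $\|X\|$ for the operator norm.

\begin{theorem}\label{th:parent}
Let $\sigma$ be stationary.
\begin{enumerate}
\item Assume {\bf (Dim)} and {\bf (Inv)}, which are generic for $r>d$. Then every $\rho_I$ is invertible, and there are $C>0$ and $\lambda<1$ such that
\[
\tr(\rho_Ih_I^2)\leq C\lambda^{|I|}\quad\text{for all }I.
\]
\item Assume {\bf (Pos)}, which is generic for $r\geq2d$. Then every $\rho_I$ is invertible, and there are $C>0$ and $\lambda<1$ such that
\[
\|h_I\|\leq C\quad\text{and}\quad\|h_I\|_p\leq C\lambda^{|I|/p}\quad\text{for all $I$ and all }2\leq p<\infty .
\]
\end{enumerate}
\end{theorem}

The norms in (2) do not depend on the state. Exponential decay of $\|h_I\|_2$ is the notion of quasi-locality used for conserved charges of spin chains \cite{IMPZ16}. It does not follow from (1), because $\rho_I$ and the normalized trace can differ by factors exponential in $|I|$. For $r<d$ there is no exact parent Hamiltonian, see Section \ref{sec:examples}.

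\section{Notations and Sketch of proof}\label{sec:sketch}

\subsection{Notations}
An operator is identified with its tensor product with identities, and likewise a map on the memory is applied to $R\otimes M$ for any system $R$. We write $IJ$ for the union of consecutive intervals. The letters $C>0$ and $\lambda\in(0,1)$ denote constants that depend only on the model and may change from line to line. We write $X\asymp Y$ for $C^{-1}Y\leq X\leq CY$.

For $\omega\geq0$ and a vector $x$, let $\omega[x]=\langle x,\omega x\rangle$. For an operator $Z$, let $|Z|_\omega$ be the least $\varepsilon$ such that
\[
|\langle x,Zy\rangle|\leq\varepsilon\,\omega[x]^{1/2}\,\omega[y]^{1/2}\quad\text{for all }x,y .
\]
If $\omega$ is invertible, then $|Z|_\omega=\|\omega^{-1/2}Z\omega^{-1/2}\|$. We have $|Z^*|_\omega=|Z|_\omega$. For a completely positive map $\Psi$, a Kraus decomposition and the Cauchy--Schwarz inequality give
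\begin{equation}\label{eq:cp}
|\Psi(Z)|_{\Psi(\omega)}\leq|Z|_\omega .
\end{equation}

We denote by $\A_j$ the algebra of operators on the sites $[0,j]$. The inner product of operators is $\langle X,Y\rangle=\tau(X^*Y)$, and $P_j$ is the orthogonal projection onto $\A_j$. For a Hermitian form $q$ we write $q(X)=q(X,X)$.

\subsection{Sketch of proof}
Theorem \ref{th:cmi} follows from the genericity of {\bf (Dim)} and a convexity argument of \cite{CKB20}. For Theorem \ref{th:parent}, we write $h_{[0,n]}$ as an integral of increments of a martingale. In the inner product given by $\rho$, the energy of these increments is the conditional mutual information, and item (1) follows. Item (2) rests on two properties of the family $(\rho_I)$.

\medskip
\noindent{\bf (Fac)} For all consecutive intervals $I,J$, we have $\rho_{IJ}\asymp\rho_I\otimes\rho_J$.

\medskip
\noindent{\bf (Rk1)} For all consecutive intervals $I,J$, there is an operator $G$ on $IJ$ such that, for every interval $L$ that follows $J$, including the empty one,
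\[
|\rho_{IJL}-G\rho_{JL}|_{\rho_{IJL}}\leq C\lambda^{|J|}.
\]

The first is the factorization property of \cite{HMO07}. For a classical chain, the second says that the matrix of joint probabilities of $I$ and $L$, given the values on $J$, is close to rank one. A related estimate for Gibbs states of spin chains appears in \cite{BCP22}. Item (2) is the conjunction of the next two statements.

\begin{theorem}\label{th:A}
Under {\bf (Pos)}, the operators $\rho_I$ are invertible and satisfy {\bf (Fac)} and {\bf (Rk1)}.
\end{theorem}

\begin{theorem}\label{th:B}
Let $(\rho_I)$ be a translation invariant family of positive definite operators that satisfies {\bf (Fac)} and {\bf (Rk1)}. Then the interaction \eqref{eq:h} satisfies $\|h_I\|\leq C$ and $\|h_I\|_p\leq C\lambda^{|I|/p}$ for $2\leq p<\infty$.
\end{theorem}

\section{Generic channels}\label{sec:generic}

\subsection{Genericity of the assumptions}
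In this subsection we also allow $d=1$.

\begin{proposition}\label{prop:generic}
Assumptions {\bf (Dim)} and {\bf (Inv)} are generic if $r>d$. Assumption {\bf (Pos)} is generic if $r\geq2d$.
\end{proposition}

We first show that one example suffices, and that it need not be normalized.

\begin{lemma}\label{lem:zariski}
Let $f$ be a nonzero complex polynomial on $\Hom(M,B\otimes M\otimes E)$. Then $f(V)\neq0$ for generic isometries $V$.
\end{lemma}

\begin{proof}
Suppose that $f$ vanishes on all isometries, and fix one of them, $V_0$. The entire function $H\mapsto f(e^{iH}V_0)$ vanishes on Hermitian matrices, hence on all matrices. So $f(gV_0)=0$ for all invertible $g$, and by continuity for all $g$. Every linear map is of the form $gV_0$, so $f=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
For fixed $\ell$, each assumption says that a matrix, whose entries are complex polynomials in the entries of the $K_e$, has a nonzero minor of a given size. For {\bf (Inv)} this matrix is $(K_1\ \cdots\ K_r)$. By Lemma \ref{lem:zariski}, it is enough to exhibit one family $(K_e)$ with the property.

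Let $U=\operatorname{diag}(1,2,\dots,D)$, let $u=(1,\dots,1)^T$ and let $\Theta=uu^T$. For $0\leq i,j\leq D-1$ and $k=2D-2-i-j$,
\[
U^i\Theta U^k\Theta U^j=\tr(U^k)\,(U^iu)(U^ju)^T .
\]
The vectors $U^iu$ form a Vandermonde basis of $M$. Hence the products of exactly $2D$ factors from $\{U,\Theta\}$ span all $D\times D$ matrices.

If $r\geq2d$, take as Kraus operators the $|b\rangle\otimes U$ and the $|b\rangle\otimes\Theta$ for $1\leq b\leq d$, completed by zeros. Then {\bf (Pos)} holds with $\ell=2D$.

If $r>d$, take $K_b=|b\rangle\otimes U$ for $1\leq b\leq d$ and $K_{d+1}=|1\rangle\otimes\Theta$, completed by zeros. Then {\bf (Inv)} holds because $U$ is invertible. Let $w\in\{1,\dots,d\}^\ell$ contain $2D$ consecutive letters $1$. At each of these positions we may use $K_1$ or $K_{d+1}$. Since $U$ is invertible, $\K_\ell$ contains $|w\rangle\otimes X$ for every matrix $X$. For $\ell=2Dm$, at most $d^\ell(1-d^{-2D})^m$ words contain no such run. Therefore
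\[
\operatorname{codim}\K_\ell\leq D^2(1-d^{-2D})^m\,d^\ell ,
\]
which is less than $d^\ell$ for large $m$. This is {\bf (Dim)}.
\end{proof}

\subsection{Consequences of the dimension count}

\begin{lemma}\label{lem:doeblin}
Assume {\bf (Dim)}. There are $\nu\in(0,1)$, a unit vector $\varphi\in B^{\otimes\ell}\otimes M$ and a channel $\N'$ such that
\[
\N^\ell(X)=\nu\tr(X)\,|\varphi\rangle\langle\varphi|+(1-\nu)\N'(X).
\]
Moreover, every stationary state is invertible.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_D$ be an orthonormal basis of $M$. Consider the linear map that sends $\varphi\in B^{\otimes\ell}\otimes M$ to the classes modulo $\K_\ell$ of the $D$ operators $|\varphi\rangle\langle m_i|$. Its source has dimension $Dd^\ell$ and its target has dimension $D\operatorname{codim}\K_\ell<Dd^\ell$. So there is a unit vector $\varphi$ such that all the $|\varphi\rangle\langle m_i|$ lie in $\K_\ell$. These are Kraus operators of $X\mapsto\tr(X)|\varphi\rangle\langle\varphi|$. The range of the Choi operator of this map is thus contained in the range of the Choi operator of $\N^\ell$. Subtracting a small multiple $\nu$ of it from $\N^\ell$ leaves a completely positive map, which multiplies traces by $1-\nu$.

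Let $\sigma$ be stationary, and suppose that $m$ is a unit vector in its kernel. Let $v$ be a unit vector in its range. From $\sigma=\tr_{B^{\otimes\ell}}\N^\ell(\sigma)$ we get $(\one\otimes\langle m|)Kv=0$ for all $K\in\K_\ell$. These are $d^\ell$ independent linear conditions, which contradicts {\bf (Dim)}.
\end{proof}

The next lemma is due to Chen, Kato and Brand\~ao \cite[Section III.B]{CKB20}. We include its short proof.

\begin{lemma}\label{lem:ckb}
Assume {\bf (Dim)}. Then $\I(n)\leq2\log D\,(1-\nu)^{\lfloor n/\ell\rfloor}$.
\end{lemma}

\begin{proof}
Take a state on $R\otimes Y\otimes M$, and apply $\N^\ell$, with outputs $Y'=B^{\otimes\ell}$ and $M'$. The mutual information $I(R:YY'M')$ is convex in the channel, because conditional entropy is concave and the marginal on $R$ is fixed. By Lemma \ref{lem:doeblin} and data processing,
\[
I(R:YY'M')\leq\nu I(R:Y)+(1-\nu)I(R:YM).
\]
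Subtracting $I(R:YY')\geq I(R:Y)$ gives $I(R:M'|YY')\leq(1-\nu)I(R:M|Y)$. The same argument with $\nu=0$ shows that a single step never increases this quantity. Initially it equals $I(R:M)\leq2\log D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cmi}]
For $r>d$, combine Proposition \ref{prop:generic} and Lemma \ref{lem:ckb}.

Let $r<d$. Every state on $R\otimes M$ is obtained from a purification of its marginal on $M$ by a channel acting on the purifying system. Hence the supremum defining $\I(n)$ can be restricted to pure inputs. For a pure input, the state of $R$, $B^{\otimes n}$, $E^{\otimes n}$ and $M$ is pure. Replacing each entropy by that of the complementary system gives
\[
I(R:M|B_1\cdots B_n)=I(R:M|E_1\cdots E_n).
\]
So $\I(n)$ is unchanged when $\N$ is replaced by $X\mapsto\tr_BVXV^*$. This channel has site dimension $r$ and $d>r$ Kraus operators, and the first case applies to it.
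\end{proof}

\section{A martingale of non-commutative densities}\label{sec:mart}

\subsection{An integral formula for the interaction}
Assume that the $\rho_I$ are invertible. For $n\geq0$ we set
\[
\rho_n=\rho_{[0,n]},\qquad\gamma_n=\one_{\{0\}}\otimes\rho_{[1,n]},\qquad\Delta_n(X)=\gamma_nX\rho_n^{-1}\quad(X\in\A_n).
\]
The relative modular operator $\Delta_n$ is positive definite on $(\A_n,\langle\cdot,\cdot\rangle)$, and $(\log\Delta_n)(\one)=\log\gamma_n-\log\rho_n$. For $t>0$ we define
\begin{equation}
Y_n(t)=(\Delta_n+t)^{-1}(\one).
\end{equation}
For a classical chain, $Y_n(t)$ is the density of $\rho_n$ with respect to $\gamma_n+t\rho_n$. The identity $\log x=\int_0^\infty\big(\frac1{1+t}-\frac1{x+t}\big)dt$ gives
\begin{equation}\label{eq:integral}
h_{[0,n]}=\int_0^\infty\big(Y_{n-1}(t)-Y_n(t)\big)\,dt\qquad(n\geq1).
\end{equation}

\subsection{The increments in mean square}
The martingale property used below underlies Petz's proof of data processing \cite{Pet86}. The splitting of the integral follows \cite{CV20}.

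\begin{lemma}\label{lem:meansquare}
If the marginals $\rho_I$ are invertible, then for $n\geq1$
\[
\tr(\rho_nh_{[0,n]}^2)^{1/2}\leq4\sqrt d\,e^{-n/2}+\sqrt{2n\,\I(n-1)} .
\]
\end{lemma}

\begin{proof}
Fix $t$, write $Y_n=Y_n(t)$, and consider on $\A_n$ the inner product
\[
\D_t(X,Y)=\tr(X^*\gamma_nY)+t\tr(X^*Y\rho_n).
\]
Since $\gamma_nY_n+tY_n\rho_n=\rho_n$, we have $\D_t(X,Y_n)=\tr(X^*\rho_n)$ for all $X\in\A_n$. Tracing out site $n$ turns $(\gamma_n,\rho_n)$ into $(\gamma_{n-1},\rho_{n-1})$. Hence $Y_{n-1}$ is the $\D_t$-orthogonal projection of $Y_n$ onto $\A_{n-1}$. In particular,
\[
\D_t(Y_n-Y_{n-1})=\D_t(Y_n)-\D_t(Y_{n-1})=\tr\rho_n(Y_n-Y_{n-1}).
\]
By \eqref{eq:integral}, \eqref{eq:h} and \eqref{eq:tri},
\begin{equation}\label{eq:energy}
\int_0^\infty\D_t(Y_n-Y_{n-1})\,dt=-\tr(\rho_nh_{[0,n]})=I\big(\{0\}:\{n\}\,\big|\,[1,n-1]\big)\leq\I(n-1).
\end{equation}

We also need bounds for each $t$. We use the standard inequality $\rho_n\leq d\gamma_n$. By the Cauchy--Schwarz inequality, $\D_t(Y_n)=\tr(Y_n^*\rho_n)$ is at most $\tr(Y_n^*\rho_nY_n)^{1/2}\leq(d\,\D_t(Y_n))^{1/2}$. It is also at most $\tr(Y_n^*Y_n\rho_n)^{1/2}\leq(\D_t(Y_n)/t)^{1/2}$. So $\D_t(Y_n)\leq\min(d,1/t)$. As $\tr\gamma_n=d$,
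\[
\D_t(Y_n-t^{-1}\one)=\D_t(Y_n)-\frac2t+\frac{d+t}{t^2}\leq\frac d{t^2}.
\]
Both $0$ and $t^{-1}\one$ lie in $\A_{n-1}$, and therefore $\D_t(Y_n-Y_{n-1})\leq d\min(1,t^{-2})$.

The norm $\tr(X^*X\rho_n)^{1/2}$ is at most $(\D_t(X)/t)^{1/2}$. We apply this in \eqref{eq:integral}. By the last bound, each of the ranges $t<e^{-n}$ and $t>e^n$ contributes at most $2\sqrt d\,e^{-n/2}$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality, the remaining range contributes at most $\sqrt{2n\,\I(n-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:parent}(1)]
The state $\sigma$ is invertible by Lemma \ref{lem:doeblin}. If $X\geq c\one$ on $R\otimes M$ with $c>0$, then $\N(X)\geq c\,\N(\one)$, which is positive definite by {\bf (Inv)}. By induction $\N^n(\sigma)$ is invertible, and so is $\rho_{[1,n]}$. The bound follows from Lemmas \ref{lem:meansquare} and \ref{lem:ckb}, and the genericity from Proposition \ref{prop:generic}.
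\end{proof}

\section{Approximation by rank one}\label{sec:rank}

We now prove Theorem \ref{th:A}, and we assume {\bf (Pos)} throughout this section. Let $\F(X)=\tr(X)\one$, viewed as a map from $M$ to $B^{\otimes\ell}\otimes M$. The Choi operator of $\F$ is the identity and that of $\N^\ell$ is invertible. So there are $0<a<b$ such that
\begin{equation}\label{eq:two}
\N^\ell-a\F\quad\text{and}\quad b\F-\N^\ell\quad\text{are completely positive.}
\end{equation}

\subsection{Factorization}
Let $\rho_{I,M}=\N^{|I|}(\sigma)$ be the joint state of $I$ and of the memory that follows $I$.

\begin{lemma}\label{lem:fac}
We have $\rho_{I,M}\asymp\rho_I\otimes\sigma$. The operators $\rho_I$ are invertible and satisfy {\bf (Fac)}.
\end{lemma}

\begin{proof}
Suppose that $|I|\geq\ell$, and let $I'$ be $I$ without its last $\ell$ sites. By \eqref{eq:two}, $\rho_{I,M}\asymp\rho_{I'}\otimes\one$. Tracing out $M$ gives $\rho_I\asymp\rho_{I'}\otimes\one$. Since $\sigma$ is invertible, $\rho_{I,M}\asymp\rho_I\otimes\sigma$. For a shorter interval, extend it to the left and trace out the added sites. Invertibility of the $\rho_I$ follows by induction from $\rho_I\asymp\rho_{I'}\otimes\one$ and by taking partial traces. Applying the channel $\tr_M\circ\,\N^{|J|}$ to $\rho_{I,M}\asymp\rho_I\otimes\sigma$ gives {\bf (Fac)}.
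\end{proof}

\subsection{Contraction of the distance to rank one}
The following lemma is an operator-valued form of Birkhoff's contraction \cite{Bir57}. The distance from $Z$ to the multiples $\omega Y$ plays the role of the exterior square in \cite{Hau25}.

\begin{lemma}\label{lem:birkhoff}
Let $\omega$ be positive definite on $R\otimes M$, let $Z$ be an operator on $R\otimes M$, and set $\omega'=\N^\ell(\omega)$ and $\theta=a/b$. Then $\omega'$ is positive definite, and there is an operator $Y$ on $R$ such that
\[
|\N^\ell(Z)-\omega'Y|_{\omega'}\leq\sqrt{1-\theta}\;|Z|_\omega .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=|Z|_\omega$ and $\N_1=\N^\ell-a\F$. We put $\Phi=\F(\omega)$, $T=\F(Z)$ and $\omega_1=\N_1(\omega)$. The operators $\Phi$ and $T$ act on $R$ only, $\Phi$ is positive definite, and
\[
a\Phi\leq\omega'=\omega_1+a\Phi\leq b\Phi .
\]
We choose $Y=\theta\Phi^{-1}T$. The operator $Z'=\N^\ell(Z)-\omega'Y$ equals $\N_1(Z)+(a\Phi-\theta\omega')\Phi^{-1}T$. So for all vectors $x,y$,
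\[
\langle x,Z'y\rangle=\langle x,\N_1(Z)y\rangle+\langle x',Ty\rangle,\qquad x'=\Phi^{-1}(a\Phi-\theta\omega')x .
\]
We apply \eqref{eq:cp} to $\N_1$ and to $\F$, and then the Cauchy--Schwarz inequality:
\[
|\langle x,Z'y\rangle|\leq\varepsilon\big(\omega_1[x]+a^{-1}\Phi[x']\big)^{1/2}\big(\omega_1[y]+a\Phi[y]\big)^{1/2}.
\]
The last factor is $\omega'[y]^{1/2}$. From $\omega'\leq b\Phi$ we get $\omega'\Phi^{-1}\omega'\leq b\omega'$. Expanding $\Phi[x']$ therefore gives
\[
\omega_1[x]+a^{-1}\Phi[x']\leq\omega_1[x]+a\Phi[x]-2\theta\omega'[x]+\frac{\theta^2b}{a}\,\omega'[x]=(1-\theta)\,\omega'[x].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
It remains to prove {\bf (Rk1)}. Let $Z_0=\rho_{I,M}$ and $\omega_0=\rho_I\otimes\sigma$. By Lemma \ref{lem:fac}, $|Z_0|_{\omega_0}\leq C$. We apply Lemma \ref{lem:birkhoff} $k=\lfloor|J|/\ell\rfloor$ times, each time including the new sites in $R$. The map $\N$ commutes with multiplication by operators that do not act on the memory. So we obtain an operator $G_k$, acting on $I$ and the first $k\ell$ sites of $J$, such that
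\[
\big|\N^{k\ell}(\rho_{I,M})-\omega_kG_k\big|_{\omega_k}\leq C(1-\theta)^{k/2},\qquad\omega_k=\rho_I\otimes\N^{k\ell}(\sigma).
\]
We now apply the channel that produces the remaining sites of $JL$ and discards the memory. By \eqref{eq:cp},
\[
|\rho_{IJL}-\rho_{JL}\,\rho_IG_k|_{\rho_I\otimes\rho_{JL}}\leq C(1-\theta)^{k/2}.
\]
Taking adjoints and using {\bf (Fac)}, we get {\bf (Rk1)} with $G=(\rho_IG_k)^*$, which does not depend on $L$.
\end{proof}

\section{Decay of the interaction for the trace}\label{sec:trace}

This section proves Theorem \ref{th:B}. We keep $\rho_n$, $\gamma_n$, $\Delta_n$ and $Y_n(t)$ from Section \ref{sec:mart}; formula \eqref{eq:integral} holds for any positive definite family. We replace $\D_t$ by the inner product
\[
\E_n(W,X)=q_n(W,X)+t\langle W,X\rangle,\qquad q_n(W,X)=\langle W,\Delta_nX\rangle=\tau(W^*\gamma_nX\rho_n^{-1}).
\]
All constants in this section are independent of $n$ and $t$. The operator $Y_n(t)$ is characterized by
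\begin{equation}\label{eq:weak}
\E_n(W,Y_n(t))=\langle W,\one\rangle\quad\text{for all }W\in\A_n .
\end{equation}
The forms $\E_n$ are not restrictions of one another, so $(Y_n(t))_n$ need not be a martingale for them. We build one martingale for each $n$ and compare them afterwards.

\subsection{Properties of the forms $q_n$}

\begin{lemma}\label{lem:proj}
Let $0\leq j\leq n$. Then $q_n(X)\asymp q_j(X)$ for $X\in\A_j$, and $q_n(W-P_jW)\leq Cq_n(W)$ for $W\in\A_n$.
\end{lemma}

\begin{proof}
Let $J=[j+1,n]$, and let $\Delta_J(X)=\rho_JX\rho_J^{-1}$ act on the operators of $J$. By {\bf (Fac)}, $\gamma_n\asymp\gamma_j\otimes\rho_J$ and $\rho_n^{-1}\asymp\rho_j^{-1}\otimes\rho_J^{-1}$. The quantity $\tau(W^*\gamma W\eta)$ is increasing in each of the positive operators $\gamma$ and $\eta$. Hence
\[
q_n(W)\asymp\langle W,(\Delta_j\otimes\Delta_J)W\rangle .
\]
The operator $\Delta_J$ is self-adjoint and fixes $\one$. So $\Delta_j\otimes\Delta_J$ commutes with $P_j$ and coincides with $\Delta_j$ on $\A_j$. Both claims follow.
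\end{proof}

The next lemma says that $\Delta_n$ enlarges supports by a bounded amount, up to exponentially small errors in the sense of forms.

\begin{lemma}\label{lem:cone}
Let $0\leq i\leq k$ and $X\in\A_i$. There is $X'\in\A_k$ such that, for all $n\geq k$ and all $W\in\A_n$,
\[
|q_n(W,X)-\langle W,X'\rangle|\leq C\lambda^{k-i}\,q_n(W)^{1/2}q_n(X)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\varepsilon=C\lambda^{k-i}$, with the constants of {\bf (Rk1)}. If $\varepsilon>1/2$, then $X'=0$ works by the Cauchy--Schwarz inequality. Suppose that $\varepsilon\leq1/2$, and write $\eta=\rho_{[i+1,n]}$. We apply {\bf (Rk1)} with $J=[i+1,k]$, first with $I=[0,i]$ and then with $I=[1,i]$. This gives $G,G'\in\A_k$, independent of $n$, such that
\[
|\rho_n-G\eta|_{\rho_n}\leq\varepsilon,\qquad|\gamma_n-G'\eta|_{\gamma_n}\leq\varepsilon .
\]
For $i=0$ we take $G'=\one$. It follows that $G\eta$ is invertible, and that
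\[
G'\eta=\gamma_n^{1/2}(\one+\delta_1)\gamma_n^{1/2},\qquad(G\eta)^{-1}=\rho_n^{-1/2}(\one+\delta_2)\rho_n^{-1/2},
\]
with $\|\delta_1\|\leq\varepsilon$ and $\|\delta_2\|\leq2\varepsilon$. Since $X$ commutes with $\eta$, the operator
\[
X'=(G'\eta)X(G\eta)^{-1}=G'XG^{-1}
\]
lies in $\A_k$ and does not depend on $n$. Write $\widehat W=\gamma_n^{1/2}W\rho_n^{-1/2}$, and define $\widehat X$ in the same way. Then
\[
q_n(W,X)=\langle\widehat W,\widehat X\rangle,\qquad\langle W,X'\rangle=\langle\widehat W,(\one+\delta_1)\widehat X(\one+\delta_2)\rangle .
\]
The difference is at most $4\varepsilon\|\widehat W\|_2\|\widehat X\|_2=4\varepsilon\,q_n(W)^{1/2}q_n(X)^{1/2}$.
\end{proof}

\subsection{Geometric convergence of the martingale}
For $0\leq j\leq n$, let $Y_n^j$ be the $\E_n$-orthogonal projection of $Y_n=Y_n(t)$ onto $\A_j$. It satisfies \eqref{eq:weak} for all $W\in\A_j$.

\begin{proposition}\label{prop:hole}
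There is $\kappa<1$ such that, for all $0\leq j\leq n$ and $t>0$,
\[
\E_n(Y_n-Y_n^j)\leq\frac{C\kappa^j}{(1+t)^2}\qquad\text{and}\qquad q_n(Y_n^j)\leq\frac C{(1+t)^2}.
\]
\end{proposition}

\begin{proof}
The increments $u_0=Y_n^0$ and $u_i=Y_n^i-Y_n^{i-1}$ are $\E_n$-orthogonal. We set $a_0=q_n(u_0)$, $a_i=\E_n(u_i)$ for $1\leq i\leq n$, and $a_i=0$ for $i>n$. With $\lambda$ as in Lemma \ref{lem:cone}, we define for $j\geq0$
\[
e_j=\sum_{i>j}a_i,\qquad b_j=\sum_{i=0}^j\lambda^{j-i}a_i .
\]
Thus $e_j=\E_n(Y_n-Y_n^j)$ for $j\leq n$.

We first prove \eqref{eq:intro}, which reads $e_j\leq Cb_j$. It is trivial for $j\geq n$. Let $j<n$, $W=Y_n-Y_n^j$ and $W'=W-P_jW$. As $W$ is $\E_n$-orthogonal to $\A_j$, we have $e_j=\E_n(W',W)$. As $W'$ is orthogonal to $\A_j$ for the trace, \eqref{eq:weak} gives $\E_n(W',Y_n)=0$, and also $\langle W',Y_n^j\rangle=0$. Therefore
\[
e_j=-q_n(W',Y_n^j)=-\sum_{i=0}^jq_n(W',u_i).
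\]
We apply Lemma \ref{lem:cone} to each $u_i\in\A_i$ with $k=j$. The term $\langle W',u_i'\rangle$ vanishes because $u_i'\in\A_j$. Moreover $q_n(u_i)\leq a_i$, and $q_n(W')\leq Ce_j$ by Lemma \ref{lem:proj}. Hence
\[
e_j\leq Ce_j^{1/2}\sum_{i=0}^j\lambda^{j-i}a_i^{1/2},
\]
and the Cauchy--Schwarz inequality gives $e_j\leq Cb_j$.

We conclude by hole filling, in the manner of \cite{Wid71}. Let $s_k=\sum_{j\geq k}b_j$. Exchanging the sums, we find a constant $C_1>1$ such that
\[
s_k=\frac{b_k+e_k}{1-\lambda}\leq C_1b_k=C_1(s_k-s_{k+1}).
\]
With $\kappa=1-1/C_1$, this gives $e_k\leq s_k\leq\kappa^ks_0\leq C_1\kappa^ka_0$.

It remains to bound $a_0$. By Lemma \ref{lem:proj}, $q_n(X)\asymp\|X\|_2^2$ on $\A_0$. So
\[
(C^{-1}+t)\|u_0\|_2^2\leq\E_n(u_0)=\langle u_0,\one\rangle\leq\|u_0\|_2 ,
\]
and $a_0\leq C(1+t)^{-2}$. This proves the first bound. The second follows from $q_n(Y_n^j)^{1/2}\leq a_0^{1/2}+e_0^{1/2}$.
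\end{proof}

\subsection{Proof of Theorems \ref{th:B} and \ref{th:parent}(2)}

\begin{proof}[Proof of Theorem \ref{th:B}]
Let $n\geq1$ and $j=\lfloor(n-1)/2\rfloor$. We set $X=Y_{n-1}^j$ and $W=Y_n^j-Y_{n-1}^j$, both in $\A_j$. By \eqref{eq:weak}, $\E_n(W,Y_n^j)=\langle W,\one\rangle=\E_{n-1}(W,X)$. Hence
\[
\E_n(W)=\E_{n-1}(W,X)-\E_n(W,X)=q_{n-1}(W,X)-q_n(W,X).
\]
We apply Lemma \ref{lem:cone} with $i=j$ and $k=n-1$ to both terms. The operator $X'$ is the same in both, so it cancels. The forms $q_{n-1}$ and $q_n$ are equivalent on $\A_j$ by Lemma \ref{lem:proj}. Using the second bound of Proposition \ref{prop:hole}, we get
\[
\E_n(W)^{1/2}\leq C\lambda^{n-1-j}\,q_{n-1}(X)^{1/2}\leq\frac{C\lambda^{n-1-j}}{1+t}.
\]
Now $Y_n-Y_{n-1}=(Y_n-Y_n^j)+W-(Y_{n-1}-Y_{n-1}^j)$, and both $\E_n$ and $\E_{n-1}$ dominate $t\|\cdot\|_2^2$. By the first bound of Proposition \ref{prop:hole}, there is $\mu<1$ such that
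\[
\|Y_n(t)-Y_{n-1}(t)\|_2\leq\frac{C\mu^n}{\sqrt t\,(1+t)} .
\]
The right side is integrable on $(0,\infty)$, so \eqref{eq:integral} gives $\|h_{[0,n]}\|_2\leq C\mu^n$.

By {\bf (Fac)}, $\rho_n\asymp\gamma_n$. The logarithm is operator monotone, so $\|\log\gamma_n-\log\rho_n\|\leq C$, and $\|h_{[0,n]}\|\leq C$ by \eqref{eq:h}. Finally $\|h_I\|_p\leq\|h_I\|_2^{2/p}\|h_I\|^{1-2/p}$ for $p\geq2$.
\end{proof}

Theorem \ref{th:parent}(2) now follows from Theorems \ref{th:A} and \ref{th:B} and Proposition \ref{prop:generic}.

\section{Examples}\label{sec:examples}

\subsection{No exact parent Hamiltonian for $r<d$}
The state $\rho_{[1,n]}$ has a purification whose auxiliary system consists of $E^{\otimes n}$ and two copies of $M$. Its rank is therefore at most $D^2r^n$. If $r<d$, it is singular for large $n$ and cannot be of the form \eqref{eq:gibbs}. In this range only an approximate statement such as Theorem \ref{th:cmi} is possible.

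\subsection{Channels with no strictly positive power}
Theorem \ref{th:cmi} cannot be deduced from the strictly positive case by grouping sites.

\begin{proposition}
If $r>d$ and $r>D^2(r-d)$, then no isometry $V$ satisfies {\bf (Pos)}.
\end{proposition}

\begin{proof}
Fix a unit vector $v\in M$. Let $W_n\subset B^{\otimes n}\otimes M$ be the orthogonal complement of $\K_nv$, and let $c_n=\dim W_n$. Then $c_0=D-1\geq1$. There is a subspace $R_n\subset B^{\otimes n}$ of dimension $m\leq Dc_n$ such that $W_n\subset R_n\otimes M$. A vector $x\in R_n\otimes B\otimes M$ lies in $W_{n+1}$ if and only if $K_e^*x\in W_n$ for all $e$. These are $r(Dm-c_n)$ linear conditions on a space of dimension $dDm$. Hence
\[
c_{n+1}\geq rc_n-(r-d)Dm\geq\big(r-D^2(r-d)\big)c_n\geq c_n .
\]
So $\K_nv$ is never the whole space.
\end{proof}

For instance, if $(D,d,r)=(2,4,5)$, no channel has a strictly positive power. Theorems \ref{th:cmi} and \ref{th:parent}(1) nevertheless apply to generic channels of these dimensions.

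\subsection{Exceptional channels and the case $r=d$}
The word generic cannot be removed from Theorem \ref{th:cmi}. Take $K_e=|\varphi_e\rangle\otimes\one$ with $\sum_e\|\varphi_e\|^2=1$. The memory is then transmitted unchanged, and $\I(n)=2\log D$ for all $n$.

If $r=d$, then $\dim\K_n\leq d^n$, so {\bf (Dim)} fails for every channel and for the channel obtained by exchanging $B$ and $E$. We do not know whether the conditional mutual information decays exponentially for generic channels of this one Kraus rank.

\end{document}
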